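\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\Delta}}

\title{A short proof of the growth law for overloaded parallel queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When parallel queues receive more work than they can serve, the scheduling policy decides where the excess accumulates. Chan, Armony and Bambos showed that under MaxWeight scheduling the time-scaled backlog converges to the same vector on every arrival trace with a given average. This vector solves a convex program and is the only solution of a fixed point equation. We give a short, self-contained proof of their theorem. Convergence follows from summing a single inequality for the cumulative departures, with no subsequences, scheduling cones or fluid limits. The proof allows unbounded arrivals and gives an explicit error bound at every time.
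\end{abstract}

\section{Introduction}
A surge in demand or a loss of servers can leave a queueing system short of capacity for a long time. Some backlog must then build up, and the operator can only influence how it is divided among the queues. To divide it fairly, one needs to know which division a given policy produces.

\citet{CAB} answer this question for MaxWeight scheduling. Their main theorem (Theorem~3.1 there) says that in overload the backlog $X(t)$ satisfies $X(t)/t\to\eta$, where $\eta\neq0$ is the smallest possible vector of unserved load, in a norm set by the weights of the policy. No probabilistic model is involved. Their results on fair control are deduced from this theorem, and our purpose is to prove it simply.

Our approach is to track the \emph{departures}. Let $r^*$ be the point of the stability region nearest to the load vector $\rho$, and put $\eta=\rho-r^*$. Among all points of that region, $r^*$ goes furthest in the direction $\eta$. Up to a constant, the departure vector of MaxWeight goes furthest in the direction $X(t)$. Together these two facts show that the squared distance between the cumulative departures and $tr^*$ increases by at most $o(t)$ in slot $t$. The distance is therefore $o(t)$. So work leaves at rate $r^*$ and accumulates at rate $\eta$.

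After a review of earlier work, Section~\ref{sec:model} sets up the model. Section~\ref{sec:dyn} proves the theorem, Section~\ref{sec:control} recovers its consequences for fair control, and Section~\ref{sec:conc} concludes. No result from the literature is used in the proofs.

\medskip
\noindent\textbf{Related Literature}

\citet{CAB} obtain $\eta$ as a subsequential limit of largest norm. They exclude other limits by studying excursions of the backlog, using the cone geometry of \citet{RB}, and they then identify $\eta$. Uniqueness of the fixed point comes from the Karush--Kuhn--Tucker conditions. The argument takes ten lemmas and two propositions. We keep their trace-based setting, but we define $\eta$ first and estimate the distance to it directly.

\citet{SW11} find the growth rates of overloaded \emph{fluid models} by a Lyapunov argument, for more general networks and policies. The MaxWeight fluid model is also known to be non-expansive: the distance between two solutions cannot increase (see \citealp{Sub}, and \citealp[Section~1.3]{STG}). This is the earlier idea closest to ours, and our key inequality is a discrete counterpart of comparing a fluid solution with the ray $t\eta$. To reach the queues themselves, either fluid argument needs a fluid limit theorem such as that of \citet{SW12}. One extracts limits of rescaled paths and checks that the scheduling and idling rules pass to the limit, and only then makes a drift calculation. In our proof the drift calculation is the only step.

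\citet{STG} bound the distance between the MaxWeight backlog and its fluid solution by a constant plus a multiple of the largest fluctuation of the cumulative arrivals. Their theorem covers overload, so it gives another route to the limit. It is stronger than our error bound: for bounded fluctuations it gives $O(1)$ where we get $O(\sqrt t)$. Its proof, however, requires a reduction to a continuous-time subgradient system and a separate sensitivity theorem for such systems.

The tools we use are classical. Quadratic drift estimates for MaxWeight go back to \citet{TE}. Summing the increments of a squared distance is the method of \citet{Bl}, and \citet{WX} derive rate stability of MaxWeight at subcritical loads from Blackwell's theorem. Escape to infinity along a vector of least norm is familiar from the theorem of \citet{Pa} on non-expansive maps, although the one-step map of MaxWeight is in general discontinuous. Our contribution is to apply the drift estimate to the cumulative departures centered at $tr^*$. This choice handles the overload and the irregularity of the arrivals at the same time.

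\section{The Queueing Model}\label{sec:model}
There are $Q$ queues and a finite set $\cS=\{S_1,\dots,S_N\}\subset\R_+^Q$ of service vectors. Inequalities, minima and positive parts of vectors are taken coordinatewise. In slot $t=0,1,2,\dots$, work $A(t)\in\R_+^Q$ arrives and the policy picks $S(t)\in\cS$. The departures and the backlog obey
\begin{equation}\label{eq:dyn}
D(t)=\min\{S(t),X(t)\},\qquad X(t+1)=X(t)+A(t)-D(t),
\end{equation}
starting from any $X(0)\in\R_+^Q$. In particular, $X(t)\ge0$ for all $t$. Our only assumption on the arrival trace is that
\begin{equation}\label{eq:load}
\lim_{t\to\infty}\frac1t\sum_{s=0}^{t-1}A(s)=\rho\in\R_+^Q .
\end{equation}
\citet{CAB} also take the arrivals to be bounded, every $\rho_q$ to be positive, and $X(0)=0$. We will not need these restrictions.

\subsection{The Stability Region}
Call $\alpha\in\R_+^N$ a \emph{probability vector} if $\sum_m\alpha_m=1$. The stability region is
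\begin{equation}\label{eq:P}
\cP=\Big\{r\in\R_+^Q:\ r\le\sum_m\alpha_mS_m\text{ for some probability vector }\alpha\Big\},
\end{equation}
and the system is \emph{overloaded} if $\rho\notin\cP$. The set $\cP$ is compact and convex, and it contains $\cS$. If $0\le r'\le r\in\cP$, then $r'\in\cP$. Hence $D(t)\in\cP$ in every slot, under every policy.

\subsection{MaxWeight Scheduling}
Fix a diagonal matrix $\Delta$ with positive diagonal entries, and write
\[
\ip{x}{y}=\sum_q\Delta_{qq}x_qy_q,\qquad \|x\|^2=\ip{x}{x},\qquad M=\max_m\|S_m\|.
\]
The MaxWeight policy picks $S(t)\in\cS$ to maximize $\ip{X(t)}{S(t)}$, with ties broken arbitrarily. It is immediate from \eqref{eq:P} that
\begin{equation}\label{eq:support}
\|r\|\le M\quad\text{and}\quad \ip{x}{r}\le\max_m\ip{x}{S_m}\qquad\text{for all }r\in\cP,\ x\ge0 .
\end{equation}

\section{Growth of the Backlog in Overload}\label{sec:dyn}
The limit will be described in two ways. The first uses the set of possible vectors of unserved load,
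\[
\Psi=\{(\rho-r)^+:\ r\in\cP\}.
\]
For the second, call $\xi$ a \emph{fixed point} if there is a probability vector $\alpha$ such that
\begin{equation}\label{eq:fixed}
\xi=\Big(\rho-\sum_m\alpha_mS_m\Big)^+,\qquad \ip{\xi}{S_m}=\max_k\ip{\xi}{S_k}\ \text{ whenever }\alpha_m>0 .
\end{equation}

\begin{theorem}[Chan, Armony and Bambos]\label{th:main}
Let $\rho\notin\cP$. There is a vector $\eta\ne0$, depending only on $\rho$, $\cS$ and $\Delta$, with the following properties.
\begin{enumerate}
\item[(i)] Under MaxWeight, $X(t)/t\to\eta$ on every arrival trace satisfying \eqref{eq:load}.
\item[(ii)] $\eta$ is the unique minimizer of $\|\xi\|^2$ over $\xi\in\Psi$.
\item[(iii)] $\eta$ is the unique fixed point.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We define $\eta$ and record two inequalities, then prove (i), and finally prove (ii) and (iii).

\subsection{Two Structural Properties}
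Let $r^*$ minimize $\|\rho-r\|$ over the compact set $\cP$, and define
\[
\eta=\rho-r^* .
\]
Since $\rho\notin\cP$, we have $\eta\neq0$. The following two facts are standard, and each is proved in a few lines in the Appendix.

\begin{lemma}\label{lm:proj}
For every $r\in\cP$ we have $\ip{\eta}{r^*-r}\ge0$. Moreover, $\|\rho-r\|>\|\eta\|$ unless $r=r^*$.
\end{lemma}

\begin{lemma}\label{lm:mw}
Under MaxWeight, $\ip{X(t)}{r-D(t)}\le M^2$ for every $r\in\cP$ and every $t$.
\end{lemma}

The first lemma is the usual property of a nearest point in a convex set. The second restates the MaxWeight rule, with $M^2$ allowing for service wasted on nearly empty queues.

\subsection{Convergence on Every Arrival Trace}
Center the cumulative arrivals at $t\rho$ and the cumulative departures at $tr^*$:
\[
E(t)=X(0)+\sum_{s=0}^{t-1}\big(A(s)-\rho\big),\qquad Z(t)=\sum_{s=0}^{t-1}\big(r^*-D(s)\big).
\]
Assumption \eqref{eq:load} says that $\|E(t)\|=o(t)$, and \eqref{eq:dyn} gives
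\begin{equation}\label{eq:split}
Z(t)=X(t)-t\eta-E(t).
\end{equation}

\begin{proposition}\label{pr:conv}
Under MaxWeight, for every $t$,
\begin{equation}\label{eq:bound}
\|X(t)-t\eta\|\le\|E(t)\|+\Big(6M^2t+4M\sum_{s=0}^{t-1}\|E(s)\|\Big)^{1/2}.
\end{equation}
Consequently, $X(t)/t\to\eta$.
\end{proposition}

\begin{proof}
Let $u=Z(t+1)-Z(t)=r^*-D(t)$. Both $r^*$ and $D(t)$ lie in $\cP$, so $\|u\|\le2M$. Use \eqref{eq:split}, then Lemma~\ref{lm:mw} with $r=r^*$, Lemma~\ref{lm:proj} with $r=D(t)$, and the Cauchy--Schwarz inequality:
\[
\ip{Z(t)}{u}=\underbrace{\ip{X(t)}{u}}_{\le M^2}-\,t\underbrace{\ip{\eta}{u}}_{\ge0}-\ip{E(t)}{u}\le M^2+2M\|E(t)\| .
\]
Hence
\begin{equation}\label{eq:drift}
\|Z(t+1)\|^2-\|Z(t)\|^2=2\ip{Z(t)}{u}+\|u\|^2\le6M^2+4M\|E(t)\| .
\end{equation}
Summing from $Z(0)=0$ and using \eqref{eq:split} gives \eqref{eq:bound}. Since $\|E(s)\|=o(s)$, the sum in \eqref{eq:bound} is $o(t^2)$, so the right side is $o(t)$.
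\end{proof}

\subsection{Two Characterizations of the Limit}
The remaining claims do not involve the dynamics.

\begin{proposition}\label{pr:char}
The vector $\eta$ is the unique element of least norm in $\Psi$, and it is the unique fixed point.
\end{proposition}

\begin{proof}
For $r\in\cP$ we have $(\rho-r)^+=\rho-\min\{\rho,r\}$ and $\min\{\rho,r\}\in\cP$. So Lemma~\ref{lm:proj} gives
\begin{equation}\label{eq:test}
\xi\in\Psi\ \text{ and }\ \|\xi\|\le\|\eta\|\quad\Longrightarrow\quad\xi=\eta .
\end{equation}
Choose a probability vector $\alpha$ with $r^*\le\sigma:=\sum_m\alpha_mS_m$. Then $(\rho-\sigma)^+\in\Psi$ and $0\le(\rho-\sigma)^+\le\eta^+$, so \eqref{eq:test} yields $(\rho-\sigma)^+=\eta$. Thus $\eta\in\Psi$, and the first claim follows from \eqref{eq:test}.

By Lemma~\ref{lm:proj} and $\eta\ge0$, for every $k$,
\[
\ip{\eta}{S_k}\le\ip{\eta}{r^*}\le\sum_m\alpha_m\ip{\eta}{S_m}.
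\]
An average can reach the maximum only if every term of positive weight equals the maximum. Hence $\eta$ is a fixed point.

Finally, let $\xi$ be any fixed point, and note that $\xi\in\Psi$. Apply the identity $\|y^+\|^2=\ip{y^+}{y}$ to \eqref{eq:fixed}, and then use \eqref{eq:support}:
\[
\|\xi\|^2=\ip{\xi}{\rho}-\max_k\ip{\xi}{S_k}\le\ip{\xi}{\rho-r^*}\le\|\xi\|\,\|\eta\| .
\]
So $\|\xi\|\le\|\eta\|$, and $\xi=\eta$ by \eqref{eq:test}.
\end{proof}

Propositions~\ref{pr:conv} and~\ref{pr:char} together prove Theorem~\ref{th:main}.

\begin{remark}
Equation \eqref{eq:fixed} is the fixed point equation of Lemmas~3.8 and~3.10 of \citet{CAB}. In the statement of their Theorem~3.1, the positive part is omitted and $\alpha\ge0$ is printed as $\alpha>0$. These are misprints. For example, if $\cS=\{(1,2)\}$ and $\rho=(2,1)$, the limit is $(1,0)$ while $\rho-S_1=(1,-1)$. Their statement also writes the vector $r$ in the definition of $\Psi$ as $\sum_m\alpha_mS_m$ with $\alpha\ge0$ and $\sum_m\alpha_m\le1$. Such $r$ give a subset of $\Psi$ that contains $\eta$, by (iii), so (ii) holds in that form too.
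\end{remark}

\section{Fair Control through the Weights}\label{sec:control}
Let $\rho\notin\cP$. A \emph{fairness criterion} is a vector $\theta\in\R_+^Q$ with $\sum_q\theta_q=1$. A policy \emph{achieves} $\theta$ if its scaled backlog converges to a positive multiple of $\theta$. For completeness we recover the two control results of \citet[Proposition~4.1 and Theorem~4.1]{CAB}, with proofs in the Appendix.

\subsection{Choosing the Matrix $\Delta$}
The first result identifies the limits, and hence the fairness criteria, that some choice of weights produces.

\begin{proposition}\label{pr:control}
A vector $\xi$ is the limit of $X(t)/t$ under MaxWeight for some $\Delta$ if and only if there are a probability vector $\alpha$ and a vector $v\ge0$ such that
\begin{enumerate}
\item $\xi=(\rho-\sum_m\alpha_mS_m)^+$;
\item $v$ and $\xi$ vanish in the same coordinates, and $v^{\top}S_m=\max_kv^{\top}S_k$ whenever $\alpha_m>0$.
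\end{enumerate}
In that case one may take $\Delta_{qq}=v_q/\xi_q$ where $\xi_q>0$, and $\Delta_{qq}=1$ elsewhere.
\end{proposition}

\subsection{Minimality of the Backlog}
The second result says that no policy produces the same proportions with slower growth.

\begin{theorem}\label{th:min}
Suppose that MaxWeight achieves $\theta$ with limit $\eta$, and that another policy achieves $\theta$ under the same load with limit $\bar\eta$. Then $\eta\le\bar\eta$.
\end{theorem}

\section{Discussion and Conclusion}\label{sec:conc}
The growth law expresses one geometric fact: the long-run departure rate of MaxWeight is the projection of the load onto the stability region. The function $\|Z(t)\|^2$ makes this easy to see because the increments of $Z$ contain no arrivals. By contrast, the drift of $\|X(t)-t\eta\|^2$ contains the term $\ip{X(t)-t\eta}{A(t)-\rho}$, which has to be averaged over many slots. In \eqref{eq:drift} the arrivals enter only through $E(t)$, which is exactly what \eqref{eq:load} controls.

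The argument has some room to spare. Overload was used only to show that $\eta\ne0$. For $\rho\in\cP$, the same lines give $X(t)/t\to0$, which is the rate stability theorem for MaxWeight \citep{AB,RB}. Also, the policy entered only through Lemma~\ref{lm:mw}, and convergence persists if the constant $M^2$ there is replaced by $o(t)$. So the limit is the same for any policy whose weight in slot $t$ is within $o(t)$ of the maximum.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm:proj}]
For $0<\epsilon\le1$ the point $r_\epsilon=r^*+\epsilon(r-r^*)$ lies in $\cP$, so
\[
0\le\|\rho-r_\epsilon\|^2-\|\eta\|^2=2\epsilon\ip{\eta}{r^*-r}+\epsilon^2\|r^*-r\|^2 .
\]
Dividing by $\epsilon$ and letting $\epsilon\to0$ gives the first claim. Taking $\epsilon=1$ then gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:mw}]
By \eqref{eq:support} and the MaxWeight rule, $\ip{X(t)}{r}\le\ip{X(t)}{S(t)}$. The wasted service $S_q(t)-D_q(t)$ lies in $[0,S_q(t)]$, and it vanishes unless $X_q(t)<S_q(t)$. Therefore
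\[
\ip{X(t)}{r-D(t)}\le\ip{X(t)}{S(t)-D(t)}\le\|S(t)\|^2\le M^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:control}]
Both sides of the equivalence force $\xi\ge0$. As $\Delta$ varies, $v=\Delta\xi$ ranges over exactly the non-negative vectors with the same zero coordinates as $\xi$, and $\ip{\xi}{S_m}=v^{\top}S_m$. So the two conditions say that $\xi$ is a fixed point for some $\Delta$. By Theorem~\ref{th:main}, this holds if and only if $\xi$ is the limit for that $\Delta$. The stated matrix satisfies $\Delta\xi=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:min}]
The departures $\bar D(s)$ of the other policy lie in the closed convex set $\cP$. Hence so does $\rho-\bar\eta=\lim_{t\to\infty}\frac1t\sum_{s<t}\bar D(s)$, and $\|\bar\eta\|\ge\|\eta\|$ by the choice of $r^*$. Both vectors are positive multiples of $\theta\ge0$, so $\bar\eta\ge\eta$.
\end{proof}

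\end{document}
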